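\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\cS}{\mathcal S}
\newcommand{\lsa}{\lessapprox}
\def\grm{{\mathfrak m}}\def\grn{{\mathfrak n}}\def\grN{{\mathfrak N}}

\begin{document}
\title[Squares of sums of three cubes]{A slim exceptional set for squares of sums of three cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
All but $O(N^{11/24})$ positive integers up to $N$ are sums of four squares of sums of three positive cubes. The previous estimate saved only a power of $\log N$. Moreover, three such squares suffice for almost all integers satisfying the necessary congruence conditions.
\end{abstract}
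\maketitle

\section{Introduction}

When the variables in Lagrange's equation
\begin{equation}\label{lag}
n=x_1^2+x_2^2+x_3^2+x_4^2
\end{equation}
are confined to a poorly understood sequence, one usually has to settle for bounding the number of $n$ that are not represented. Here the sequence is the set $\mathscr C$ of sums of three positive cubes, and $E(N)$ counts the $n\le N$ for which \eqref{lag} is insoluble in $\mathscr C$. This set is expected to have positive density, but we shall have to work with Wooley's bound $|\mathscr C\cap[1,X]|\gg X^{0.91709477}$ and the mean value estimate behind it \cite{Woo2}.

Pliego \cite{Pli1} proved that
$$E(N)\ll N(\log N)^{-4/31+\varepsilon},$$
using a minor arc estimate from his proof \cite{Pli2} that eight squares represent every large integer. He also explained why his arguments give access neither to a power saving nor to Wooley's method for slim exceptional sets \cite{Woo1}. We know of no later improvement of this bound in the literature. Our main result saves more than a square root.

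\begin{thm}\label{main}
One has $E(N)\ll N^{11/24}$.
\end{thm}

The integers $2^{6+12j}$ are not represented \cite{Pli1}, so that $E(N)\gg\log N$. Presumably this is the true order of magnitude, but we are unable to prove it. Even square-root cancellation in each of the four exponential sums would only bound the minor arcs by a quantity as large as the main term.

Let $P=N^{1/6}$, and let $h(\alpha)$ be an average of $e(\alpha x^2)$ over sums $x$ of three cubes of integers of size $P$. Let $h_0(\alpha)$ be the same sum with the $x$ having very many representations deleted. Our ignorance of $\mathscr C$ costs a factor slightly less than $P^{1/2}$ in the fourth moment of these sums. It costs the same factor again in the mean value that appears in \cite{Woo1}. Weyl differencing saves $P^{1/2}$ in $|h|^2$, which pays for one of these losses. Most of the paper is spent removing the other, by counting the points at which $h$ and $h_0$ are both large.

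Both of our counting arguments start from the duality method of Hal\'asz and Montgomery (see \cite{Mon}), which Bourgain \cite{Bou} used for sets of squares. At very large values it shows that many differences of the points are close to rationals with small denominator. We count paths and triangles in the resulting graph, and compare with a mean square estimate for $h$ on cosets of $q^{-1}\mathbb Z$. Large values on such cosets are also central to recent work of Chow and Dietmann and of Davidson on Waring's problem (see \cite{Dav}). At smaller values we use the large sieve, together with a bound for the additive energy of the points. The use of triples and of additive energy, and the first step in bounding the latter, are borrowed from Guth and Maynard \cite{GM}.

The pointwise estimate for $h$ also settles the problem on three squares raised in \cite{Pli1}. Let $\mathcal N$ be the set of positive integers $n\not\equiv7\pmod 9$ that are not of the form $4^j(8m+7)$. Every sum of three squares of elements of $\mathscr C$ lies in $\mathcal N$.

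\begin{thm}\label{three}
All but $o(N)$ elements of $\mathcal N\cap[1,N]$ are sums of three squares of elements of $\mathscr C$.
\end{thm}

\section{Notation and preliminary definitions}

We write $e(t)=e^{2\pi it}$ and $e_q(t)=e(t/q)$. The distance from $t$ to $\mathbb Z$ is $\|t\|$, the divisor function is $\tau$, and a star restricts a sum to reduced residues. Throughout, $N$ is large and
$$P=N^{1/6},\qquad X=P^3,\qquad \delta=0.249.$$
We fix a sufficiently small $\varepsilon>0$, on which implicit constants may depend. The notation $A\lsa B$ means that $A\ll P^{C\varepsilon}B$ with $C$ independent of $\varepsilon$. It absorbs divisor functions and the logarithms from dyadic decompositions.

Let $\mathcal A(P,R)$ be the set of integers in $[1,P]$ with no prime factor exceeding $R$. Wooley \cite[Theorem 1.2]{Woo2} shows that, for some $\eta>0$,
\begin{equation}\label{woo}
\int_0^1\Big|\sum_{1\le y\le P}e(\theta y^3)\Big|^2\Big|\sum_{z\in\mathcal A(P,P^\eta)}e(\theta z^3)\Big|^4d\theta\ll P^{3.24871567}.
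\end{equation}
Fix an integer $\nu\ge\max(2,1/\eta)$. We normalise our sums by using the language of probability. Let $y$ be uniform on the integers in $(P/2,P]$. Let $z$ be a product of $\nu$ independent variables, each uniform on the integers in $(P^{1/\nu}/2,P^{1/\nu}]$. Then $z\asymp P$ and $z\in\mathcal A(P,P^\eta)$, and each value of $z$ has probability $\lsa1/P$. Independent copies are denoted by $y',z',z_1,z_2$. Put
$$r(x)=\Prob(y^3+z_1^3+z_2^3=x).$$
This function is supported on $(X/8,3X]$, and \eqref{woo} gives
\begin{equation}\label{l2}
X\sum_xr(x)^2\le P^{\delta-0.0001}.
\end{equation}
For $s\ge0$, let $r_s(x)=r(x)$ if $Xr(x)\le P^{\delta+s}$, and $r_s(x)=0$ otherwise. By \eqref{l2},
\begin{equation}\label{trunc}
\|r-r_s\|_1\le P^{-s-0.0001}.
\end{equation}
A \emph{weight} is a function $w$ with $0\le w\le r$. We put
$$h(\alpha;w)=\sum_xw(x)e(\alpha x^2),\qquad \widehat w_\beta(\theta)=\sum_xw(x)e(\beta x^2+\theta x),$$
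and abbreviate $h(\alpha)=h(\alpha;r)$ and $h_0(\alpha)=h(\alpha;r_0)$.

The \emph{height} of $\alpha\in\mathbb R/\mathbb Z$ is
$$H(\alpha)=\min\{q+N|q\alpha-a|:\ q\in\mathbb N,\ a\in\mathbb Z\}.$$
It is at most $2X$ by Dirichlet's theorem, and the minimum is attained with $(a,q)=1$. The minor arcs are $\grm=\{\alpha:H(\alpha)>P^{3/2}\}$. Let $Q_0=P^\omega$, where $\omega=10^{-5}/\nu$. We write $\grN$ for the union of the arcs $|\alpha-a/q|\le Q_0/N$ with $q\le Q_0$, and $\grn$ for its complement. On $\grn$ one has $H(\alpha)>Q_0$.

A set $\cS=\{\alpha_1,\dots,\alpha_R\}\subset\mathbb R/\mathbb Z$ is \emph{spaced} if $\|\alpha_i-\alpha_j\|\ge1/N$ for $i\ne j$. From now on $R$ always denotes its cardinality. A set of measure $\mu$ contains a spaced set with $R\ge N\mu/2$. The divisor bound for sums of two squares, the large sieve and \eqref{l2} show that
\begin{equation}\label{l4}
\sum_{\alpha\in\cS}|h(\alpha;w)|^4\ll N\int_0^1|h(\alpha;w)|^4d\alpha\lsa P^{2\delta}\le P^{1/2}.
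\end{equation}
The frequencies of $h(\cdot\,;w)$ are $O(N)$, so it is its own convolution with a Schwartz function at scale $1/N$. Hence, if $\Delta\ge P^\varepsilon/N$ and $\|\alpha'-\alpha\|\le\Delta$, then
\begin{equation}\label{loc}
|h(\alpha';w)|^p\ll N\int_{-2\Delta}^{2\Delta}|h(\alpha+\xi;w)|^pd\xi+N^{-10}\qquad(p=1,2).
\end{equation}

Fix a Schwartz function $\phi\ge\one_{[-1,1]}$ whose Fourier transform is supported in $[-1,1]$. Inserting $\phi(m/9N)$ and applying Poisson summation gives, for any finite sequence $(\gamma_i)$,
\begin{equation}\label{ls}
\sum_{|m|\le9N}\Big|\sum_ie(\gamma_im)\Big|^2\ll N\,\#\{(i,j):\|\gamma_i-\gamma_j\|\le1/N\}.
\end{equation}
We also need a form of Br\"udern's pruning lemma \cite{Bru}.

\begin{lem}\label{prune}
If $\mu$ is a finite positive measure on $\mathbb R/\mathbb Z$ and $1\le Q\le N$, then
$$\mu\{\alpha:H(\alpha)\le Q\}\lsa\frac QN\Big(Q\widehat\mu(0)+\sum_{0<|m|\le N}|\widehat\mu(m)|\Big).$$
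In particular, if $\cS$ is spaced and $RQ\lsa N$, then
\begin{equation}\label{edges}
\#\{(i,j):H(\alpha_i-\alpha_j)\le Q\}\lsa RQ.
\end{equation}
\end{lem}
\begin{proof}
The indicator function of the set in question is at most
$$\sum_{q\le Q}\sum_{a\in\mathbb Z}\phi\big(N(q\alpha-a)/Q\big)=\frac QN\sum_{q\le Q}\sum_{|l|\le N/Q}\widehat\phi(lQ/N)e(lq\alpha).$$
Integrate and apply the divisor bound. For \eqref{edges}, take unit masses at the points $\alpha_i-\alpha_j$ and use \eqref{ls}.
\end{proof}

Sections \ref{smaj} and \ref{sser} deal with the major arcs and the singular series. The estimate on cosets is proved in Section \ref{scos}, and the large values are counted in Sections \ref{srat} and \ref{sen}. The theorems are deduced in Section \ref{sfin}.

\section{Exponential sums over the major arcs}\label{smaj}

For $(a,q)=1$ put $\Gamma(q;a,l)=\sum_{x\bmod q}e_q(ax^2+lx)$. Then $|\Gamma(q;a,l)|\le\sqrt{2q}$, and
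\begin{equation}\label{expand}
h(a/q+\beta;w)=q^{-1}\sum_{l\bmod q}\Gamma(q;a,-l)\,\widehat w_\beta(l/q).
\end{equation}
Fix a smooth function $W\ge0$, supported on $[1/9,4]$ and equal to $1$ on $[1/8,3]$. Define
$$G(\alpha)=X^{-1}\sum_xW(x/X)e(\alpha x^2),\qquad v(\beta,\xi)=\int W(x/X)e(\beta x^2-\xi x)\,dx.$$
Write $B=1+N|\beta|$. The second derivative test gives $v(\beta,\xi)\ll XB^{-1/2}$. For every fixed $A$, integration by parts gives
\begin{equation}\label{decay}
v(\beta,0)\ll XB^{-A},\qquad v(\beta,\xi)\ll X(X|\xi|)^{-A}\quad(|\xi|\ge P^\varepsilon B/X).
\end{equation}
Let $q_\Delta(\alpha)$ be the least denominator of a fraction within $\Delta$ of $\alpha$.

\begin{lem}\label{gauss}
If $\Delta\ge P^\varepsilon/N$, then $G(\alpha)\lsa q_\Delta(\alpha)^{-1/2}+X^{-1/2}$.
\end{lem}
\begin{proof}
Write $\alpha=a/q+\beta$ with $H(\alpha)=qB$. By Poisson summation,
$$G(\alpha)=(qX)^{-1}\sum_{l\in\mathbb Z}\Gamma(q;a,l)v(\beta,l/q).$$
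By \eqref{decay}, the terms with $|l|\ge P^\varepsilon qB/X$ are negligible, so $G(\alpha)\lsa(qB)^{-1/2}$. This suffices if $qB\ge XP^{-\varepsilon}$. Otherwise only $l=0$ remains, and this term is negligible unless $B\le P^\varepsilon$. In that case $q\ge q_\Delta(\alpha)$.
\end{proof}

Put $F(\theta)=\E\,e(\theta y^3)$ and $f(\theta)=\E\,e(\theta z^3)$, so that $\widehat r_0=Ff^2$ in the notation $\widehat r_\beta$ with $\beta=0$. Given a modulus $q\ll X$ and $g\mid q$, let $f_g$ be the part of $f$ with $(z,q)=g$. Let $\Prob_g$ and $\E_g$ denote probability and expectation in $z,z'$, restricted without renormalisation to the event $(z,q)=(z',q)=g$. Note that
\begin{equation}\label{split}
|f|^2\le\tau(q)\sum_{g\mid q}|f_g|^2,\qquad f_g(0)\lsa1/g.
\end{equation}

\begin{lem}\label{count}
For $B\ge1$ one has
$$\Prob_g\big(q\mid z^3-z'^3,\ |z^3-z'^3|\le2X/B\big)\lsa\frac1P+\frac{\min(g,q^{1/3})}{qB}.$$
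\end{lem}
\begin{proof}
Write $z=gu$, $z'=gu'$ and $q_1=q/(q,g^3)$. Since $q_1\mid q/g$, both $u$ and $u'$ are coprime to $q_1$. They satisfy $u^3\equiv u'^3\pmod{q_1}$ and $u-u'\ll P/(gB)$. Each of the at most $P/g$ values of $u$ therefore allows $\lsa1+P/(gBq_1)$ values of $u'$. It remains to note that $(q,g^3)/g^2\le\min(g,q^{1/3})$.
\end{proof}

\begin{lem}\label{lone}
Let $B=1+N|\beta|$, and suppose that $Q=qB\le P^2$. Then
\begin{equation}\label{l1}
\sum_{l\bmod q}|\widehat r_\beta(l/q)|\lsa B^{-1/2}\big(1+Q^{5/6}P^{-1}+Q^{3/2}P^{-2}\big).
\end{equation}
Consequently,
\begin{align}
\sum_{x\equiv c\ (\mathrm{mod}\ q)}r(x)&\lsa q^{-1}+P^{-1}&&(q\le P^2),\label{ap}\\
h(\alpha)&\lsa H(\alpha)^{-1/2}+P^{-1/2}&&(H(\alpha)\le P^{3/2}).\label{major}
\end{align}
\end{lem}
\begin{proof}
Fourier inversion gives $\widehat r_\beta(\theta)=\int v(\beta,\xi)(Ff^2)(\theta+\xi)\,d\xi$. By \eqref{decay} we may restrict to $|\xi|\le P^\varepsilon B/X$, where we use $v\ll XB^{-1/2}$. Write $l/q=s/d$ in lowest terms. Consider one divisor $d$ and one dyadic range $1+X|\xi|\asymp B'$, and put $Q'=dB'\lsa Q$.

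By \cite[Theorems 4.1 and 4.2]{Vau},
$$F(s/d+\xi)\lsa Q'^{-1/3}+Q'^{1/2}P^{-1}.$$
Next apply \eqref{split} with modulus $d$, majorise the range of $\xi$ by $\phi(X\xi/B')$, and expand the square. Lemma \ref{count} gives
$$X\int_{|\xi|\le B'/X}\sum_{s\bmod d}|f(s/d+\xi)|^2d\xi\lsa Q'^{1/3}+Q'P^{-1}.$$
Multiplying the last two bounds proves \eqref{l1}. The case $\beta=0$ gives \eqref{ap} by orthogonality. Finally, \eqref{expand} and \eqref{l1} give $h(\alpha)\lsa Q^{-1/2}+Q^{1/3}P^{-1}+QP^{-2}$ with $Q=H(\alpha)$, and \eqref{major} follows.
\end{proof}

\section{Treatment of the singular series}\label{sser}

Let $\tilde x=y^3+z_1^3+z_2^3$ be formed as before, but with the $2\nu+1$ underlying variables uniform modulo $q$. For $s\in\{3,4\}$ put
$$S(q,a)=\E\,e_q(a\tilde x^2),\qquad A_s(q,n)=\sideset{}{^*}\sum_{a\bmod q}S(q,a)^se_q(-an).$$
As usual, $A_s(q,n)$ is multiplicative in $q$, and
\begin{equation}\label{dens}
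\sum_{0\le l\le m}A_s(p^l,n)=p^m\,\Prob\big(\tilde x_1^2+\dots+\tilde x_s^2\equiv n\ (\mathrm{mod}\ p^m)\big).
\end{equation}

\begin{lem}\label{series}
\textup{(i)} For $(a,q)=1$ one has $S(q,a)\ll\tau(q)^{2\nu}q^{-1/2}$.

\textup{(ii)} One has $\sum_qq^{1/4}|A_4(q,n)|\ll n^\varepsilon$. If $64\nmid n$, then $\sum_qA_4(q,n)\gg1$.

\textup{(iii)} There is a constant $C$ such that $\sum_{q\mid Y!}A_3(q,n)\gg_j(\log Y)^{-C}$ for all integers $Y\ge2$ and all $n\in\mathcal N$ with $4^j\nmid n$.
\end{lem}
\begin{proof}
For $(b,d)=1$ one has $\E\,e_d(by^3)\ll d^{-1/3}$. Fix all but one factor of $z$, and call the product of the fixed factors $u$. We then obtain
$$\E\,e_d(bz^3)\ll d^{-1/3}\,\E\gcd(d,u)\le d^{-1/3}\tau(d)^{\nu-1}.$$
Thus $\E\,e_d(b\tilde x)\ll\tau(d)^{2\nu-2}/d$, and (i) follows from the analogue of \eqref{expand}.

For an odd prime $p\nmid b$ the same argument gives $\E\,e_p(b\tilde x)\ll p^{-3/2}$. Hence $S(p,a)=p^{-1}\Gamma(p;a,0)+O(1/p)$. Evaluating the Gauss sum, we find that
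$$A_4(p,n)=p^{-1}\one_{p\mid n}+O(p^{-3/2}),\qquad A_3(p,n)\ll p^{-1}.$$
By (i), we also have
$$\sum_{l\ge2}p^{l/4}|A_4(p^l,n)|\ll p^{-3/2},\qquad\sum_{l\ge2}|A_3(p^l,n)|\ll p^{-1}.$$
This proves the first part of (ii). For the lower bounds it remains to show that \eqref{dens} is $\gg1$ for each fixed $p$, uniformly in $m$ and $n$.

The law of $z$ modulo $p^m$ dominates $(1-1/p)^{\nu-1}$ times the uniform law. By Hensel's lemma, it therefore suffices to solve $x_1^2+\dots+x_s^2=n$ in $\mathbb Z_p$ so that $x_1$ has bounded valuation and each $x_i$ is a sum of three cubes, one of them a unit. For $p\ne3$ every element of $\mathbb Z_p$ is such a sum: modulo $p$, use the Cauchy--Davenport theorem for nonzero classes and $1^3+(-1)^3+0^3$ for the zero class. For $p=3$ every $x\not\equiv\pm4\pmod9$ is such a sum.

If $p\ge5$, the quadratic equation has a solution with $x_1$ a unit. If $p=2$, take an integral solution, which exists by the four and three squares theorems. Some $x_i$ is then not divisible by $8$, respectively by $2^j$. If $p=3$, the class of $n$ modulo $9$ is a sum of $s$ terms from $\{0,1,4\}$, not all zero, the only exception being $s=3$ and $n\equiv7$. Lifting the square root of a nonzero term gives the required solution.
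\end{proof}

\section{Mean values over cosets on the minor arcs}\label{scos}

Let $\kappa(q)$ be the largest integer whose square divides $q$. The point of the next lemma is that the saving from Weyl differencing survives summation over a coset.

\begin{lem}\label{coset}
Suppose that $H(\alpha)\gtrapprox P^{3/2}$ and $q\le P^2$. Then
$$\sum_{b\bmod q}|h(\alpha+b/q)|^2\lsa\kappa(q)P^{-1/2}+qP^{-1}.$$
\end{lem}
\begin{proof}
We shall show that
\begin{equation}\label{lin}
\Sigma(q):=q\sum_{c\bmod q}\Big|\sum_{x\equiv c\ (\mathrm{mod}\ q)}r(x)e(\alpha x^2)\Big|^2\lsa P^{-1/2}+qP^{-1}.
\end{equation}
The sum in the lemma is the same expression with the condition $x^2\equiv c$ in place of $x\equiv c$. If $t=\kappa((c,q))$, the solutions of $x^2\equiv c\pmod q$ form $\lsa1$ classes modulo $q/t$. So that sum is $\lsa\sum_{t^2\mid q}t\,\Sigma(q/t)$, and \eqref{lin} suffices.

For $q>P/4$, \eqref{lin} follows from \eqref{ap}. Let $q\le P/4$. The inner sum in \eqref{lin} is
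$$\sum_{u\bmod q}\E_{z_1,z_2}\one[u^3+z_1^3+z_2^3\equiv c]\ \E_y\one[y\equiv u]\,e\big(\alpha(y^3+z_1^3+z_2^3)^2\big).$$
Each class $u$ contains $y$ with probability $\gg1/q$. Thus \eqref{ap} shows that $\sum_u\Prob(u^3+z_1^3+z_2^3\equiv c)\lsa1$. Apply Cauchy's inequality in $u,z_1,z_2$, sum over $c$, and expand the square. This yields
$$\Sigma(q)\lsa q\,\E_{y,y'}\one[y\equiv y']\,\big|f\big(2\alpha(y^3-y'^3)\big)\big|^2.$$

Put $\theta=12q\alpha$. Write $\theta=a'/q'+\beta$ with $(a',q')=1$, $q'\le2X$ and $|\beta|\le1/(2q'X)$. By \eqref{split} with modulus $q'$, we may replace $f$ by some $f_g$. The terms $y=y'$ contribute $O(q/P)$. Let $\Upsilon$ denote the contribution of the others, and write $y=y'+qj$ and $d=z^3-z'^3$. The phase is then quadratic in $y'$, with leading coefficient $\theta jd/2$. Cauchy's inequality in $j,z,z'$, followed by Weyl differencing in $y'$, gives
$$\Upsilon^2\lsa g^{-2}\Big(\frac1P+\frac qX\sum_{1\le m\le P^2/q}\E_g\min\big(P,\|\theta md\|^{-1}\big)\Big).$$
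The function $\min(P,\|\cdot\|^{-1})$ is bounded by a constant times the sum of the Fej\'er kernels of dyadic orders up to $P$. Hence the last expectation is $\lsa\sum_{|l|\le P}|f_g(\theta ml)|^2$. Using the divisor bound and then the majorant $\phi$, we obtain
$$\Upsilon^2\lsa g^{-2}\Big(\frac1P+\frac qX\sum_{1\le m\le X/q}|f_g(\theta m)|^2\Big)\ll g^{-2}\Big(\frac1P+\Prob_g\big(\|\theta d\|\le q/X\big)\Big).$$

Suppose first that $q'>X/(2q)$. The number of $|d|<X$ with $\|\theta d\|\le q/X$ is then $\ll(1+X/q')(1+qq'/X)\ll q$. Each $d\ne0$ has probability $\lsa P^{-2}$, and $d=0$ has probability $\lsa P^{-1}$. So $\Upsilon^2\lsa1/P$.

Suppose next that $q'\le X/(2q)$. Then $\|\theta d\|\le q/X$ forces $q'\mid d$ and $|\beta d|\le q/X$. Thus $|d|\le2X/B$, where $B=1+N|\beta|/q$. Since $H(\alpha)\le12qq'B$, Lemma \ref{count} gives $\Upsilon^2\lsa P^{-1}+qP^{-3/2}$.

In both cases $\Upsilon\lsa P^{-1/2}+q/P$, which proves \eqref{lin}.
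\end{proof}

The case $q=1$, combined with \eqref{major}, shows that
\begin{equation}\label{sup}
h(\alpha)\lsa H(\alpha)^{-1/2}+P^{-1/4}\qquad\text{for all }\alpha.
\end{equation}

\section{Large values and rational differences}\label{srat}

This section and the next are devoted to the following estimate.

\begin{prop}\label{large}
Let $L\ge P^\delta$ and $M\ge1$. Let $\cS\subset\grm$ be a spaced set on which $|h|^2\ge1/M$ and $|h_0|^2\ge1/L$. Then
$$R\lsa ML^2P^{-1/2}.$$
\end{prop}

Here we treat the case $\min(L,M)\le P^{3/4}$. Put
$$U=P^\delta\min(L,M)\le P^{0.999},\qquad c=MP^{-1/2},\qquad Q_*=P^{2-\varepsilon}.$$
Let $P^\varepsilon\le N\Delta\le2P^{2\varepsilon}$, and write $q_{ij}=q_\Delta(\alpha_i-\alpha_j)$. When $q_{ij}\le Q_*$, there is exactly one $\beta_{ij}\in\mathbb Q/\mathbb Z$ of denominator at most $Q_*$ within $\Delta$ of $\alpha_i-\alpha_j$. Since $3\Delta Q_*^3<1$, we have
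\begin{equation}\label{cocycle}
\beta_{ij}+\beta_{jk}=\beta_{ik}
\end{equation}
whenever all three fractions are defined.

\begin{lem}\label{codeg}
Let $q_{ij},Q_1,Q_2\le Q_*$, and put $D=(Q_1Q_2/q_{ij})^{1/2}$. The number of $k$ with $q_{ik}\le Q_1$ and $q_{jk}\le Q_2$ is $\lsa c(D+D^2P^{-1/2})$.
\end{lem}
\begin{proof}
Write $q_{ik}=gu$ and $q_{jk}=gv$ with $(u,v)=1$. Comparing valuations in \eqref{cocycle} shows that $uv\mid q_{ij}$ and $q_{ij}\mid guv$. There are thus $\lsa1$ choices for $u,v$. Fix one, and put $q_0=q_{ij}/(uv)$. Then $g=q_0g'$, where $g'\le Y=Dq_0^{-1/2}$.

If $k$ and $k'$ give the same $u,v,g$, then the denominator of $\beta_{ik}-\beta_{ik'}=\beta_{jk}-\beta_{jk'}$ divides $g$. So the points belonging to one triple $u,v,g$ lie within $2\Delta$ of a coset of $g^{-1}\mathbb Z$ through a point of $\grm$. A shift of size $O(\Delta)$ alters the height by a factor $\lsa1$. By \eqref{loc} and Lemma \ref{coset}, the number of these points is therefore $\lsa c(\kappa(g)+gP^{-1/2})$.

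Finally, $\sum_{g'\le Y}q_0g'\le D^2$, and
$$\sum_{g'\le Y}\kappa(q_0g')\le Y\sum_{t\le N}\frac{(t^2,q_0)}t\le Yq_0^{1/2}\sum_{t\le N}\frac{(t,q_0)}t\lsa D.\qedhere$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{large} when $\min(L,M)\le P^{3/4}$]
Define
$$\Lambda(\Delta)=\max_{1\le Q\le Q_*}\frac{\#\{(i,j):q_\Delta(\alpha_i-\alpha_j)\le Q\}}{RQ^{1/2}}.$$
This is nondecreasing in $\Delta$ and lies in $[1,N]$. By the pigeonhole principle we can choose $\Delta$ with $P^\varepsilon\le N\Delta\le P^{2\varepsilon}$ and $\Lambda(2\Delta)\ll\Lambda(\Delta)$. Put $\Lambda=\Lambda(\Delta)$, and let $Q$ attain the maximum.

Let $\mathcal I$ be any set of indices. For any weight $w$, Cauchy's inequality and \eqref{l2} give
$$\Big(\sum_{i\in\mathcal I}|h(\alpha_i;w)|\Big)^2\le P^\delta\sum_{i,j\in\mathcal I}|G(\alpha_i-\alpha_j)|.$$
Apply this to $h$ or $h_0$, according as $M\le L$ or not, and use Lemma \ref{gauss}. Since $U\le P^{0.999}$, the terms with $q_{ij}>Q_*$ can be absorbed into the left side. Hence
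\begin{equation}\label{hal}
|\mathcal I|^2\lsa U\sum_{\substack{i,j\in\mathcal I\\ q_{ij}\le Q_*}}q_{ij}^{-1/2}.
\end{equation}
In particular $R\lsa U\Lambda$.

Let $\mathcal I_k=\{i:Q/4<q_{ik}\le Q\}$. By the choice of $Q$ we have $\sum_k|\mathcal I_k|\ge\frac12R\Lambda Q^{1/2}$, and so
\begin{equation}\label{paths}
R\Lambda^2Q\ll\sum_k|\mathcal I_k|^2.
\end{equation}

Suppose first that $Q^2\le Q_*$. If $i,j\in\mathcal I_k$, then $q_{2\Delta}(\alpha_i-\alpha_j)\le Q^2$. There are $O(R\Lambda Q'^{1/2})$ pairs $i,j$ for which this denominator lies in $(Q'/2,Q']$. For each of them we count the indices $k$ either trivially or by Lemma \ref{codeg} with $2\Delta$ in place of $\Delta$. Then \eqref{paths} gives, for some $D=QQ'^{-1/2}$,
$$\Lambda\lsa D^{-1}\min\big(R,\ c(D+D^2P^{-1/2})\big)\le c+(cR)^{1/2}P^{-1/4}.$$
Together with $R\lsa U\Lambda$, this yields
\begin{equation}\label{struct}
R\lsa cU+cU^2P^{-1/2}.
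\end{equation}

Suppose next that $Q^2>Q_*$, so that $Q\gtrapprox P$. Apply \eqref{hal} to each $\mathcal I_k$. For some $Q'\le Q_*$ we obtain
$$R\Lambda^2Q\lsa UQ'^{-1/2}T,$$
where $T$ counts the triples with $i,j\in\mathcal I_k$ and $Q'/2<q_{ij}\le Q'$. If $Q'\le Q$, choose $i,k$ in at most $R\Lambda Q^{1/2}$ ways, and count $j$ by Lemma \ref{codeg} with $D\ll Q'^{1/2}$. If $Q'>Q$, choose $i,j$ in at most $R\Lambda Q'^{1/2}$ ways, and count $k$ with $D\ll Q^{1/2}$. In either case
$$Q'^{-1/2}T\lsa cR\Lambda\big(Q^{1/2}+QP^{-1/2}\big)\lsa cR\Lambda QP^{-1/2}.$$
Thus $\Lambda\lsa cUP^{-1/2}$, and \eqref{struct} holds again.

Finally, $U\le LP^\delta\le L^2$ and $U^2P^{-1/2}\le L^2$, so \eqref{struct} gives $R\lsa cL^2$.
\end{proof}

\section{Large values and additive energy}\label{sen}

For smaller values the relevant denominators are too large for \eqref{cocycle} to hold, and we argue differently. Let $\cS$ be any spaced set with $1\le R\le X$, and put $\psi(m)=\sum_ie(\alpha_im)$. Define $\Omega\ge1$ by
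$$\Omega R^2=\#\{(i,j,k,l):\|\alpha_i+\alpha_j-\alpha_k-\alpha_l\|\le1/N\}.$$
For a weight $w$, define $\Phi(w)$ and $V(w)$ by
\begin{align*}
R\Phi(w)&=\frac1X\sum_{x,x'}w(x)W(x'/X)|\psi(x^2-x'^2)|^2=\sum_{i,j}h(\alpha_i-\alpha_j;w)\overline{G(\alpha_i-\alpha_j)},\\
RV(w)&=\sum_{x,x'}w(x)w(x')|\psi(x^2-x'^2)|^2=\sum_{i,j}|h(\alpha_i-\alpha_j;w)|^2.
\end{align*}
Note that $\Phi(w)$ increases with $w$. We have
\begin{equation}\label{V}
V(w)\le X\|w\|_\infty\Phi(w),\qquad V(w)\lsa\Omega^{1/2}P^{1/4}.
\end{equation}
The first bound is immediate. For the second, sort the differences $\alpha_i-\alpha_j$ into intervals of length $1/N$, and apply Cauchy's inequality and \eqref{l4}.

Cauchy's inequality and \eqref{l2} also give
$$\sum_i|h(\alpha_i;w)|^2=\sum_{x,x'}w(x)w(x')\psi(x^2-x'^2)\le\big(P^\delta R\Phi(w)\big)^{1/2}.$$
Consequently,
\begin{equation}\label{RPhi}
R\le T^2P^\delta\Phi(w)\qquad\text{whenever }|h(\cdot\,;w)|^2\ge1/T\text{ on }\cS.
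\end{equation}

\begin{lem}\label{flat}
For every weight $w$ and $1\le D\le P$,
$$\Phi(w)^2\lsa1+D\|r-w\|_1+\Omega P^{1/4}D^{-1}+\big(\Omega RV(w)P^{-11/4}\big)^{1/2}.$$
\end{lem}
\begin{proof}
Take $\Delta=P^\varepsilon/N$, put $q_{ij}=q_\Delta(\alpha_i-\alpha_j)$, and let $0<Q_1\le X$. By Lemma \ref{gauss} and Cauchy's inequality, the pairs with $q_{ij}>Q_1$ contribute $\lsa(RV(w)/Q_1)^{1/2}$ to $\Phi(w)$.

Now consider the pairs with $Q/2<q_{ij}\le Q$, where $Q\le Q_1$. Assign to each a fraction of denominator $q_{ij}$ within $\Delta$ of $\alpha_i-\alpha_j$, and let $m(a/q)$ be the number of pairs assigned to $a/q$. By \eqref{edges} and the definition of $\Omega$,
\begin{equation}\label{mm}
\sum m(a/q)\lsa RQ,\qquad\sum m(a/q)^2\lsa\Omega R^2.
\end{equation}
By \eqref{loc} and Lemma \ref{gauss}, there is a $\xi$ with $|\xi|\le2\Delta$ such that these pairs contribute
\begin{equation}\label{contr}
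\lsa1+R^{-1}Q^{-1/2}\sum m(a/q)\,|h(a/q+\xi;w)|.
\end{equation}
For $q=dt$, let $h^{(d)}(a/q)$ be the part of \eqref{expand} in which $l/q$ has exact denominator $d$. Thus
$$h^{(d)}(a/q)=q^{-1}\sideset{}{^*}\sum_{1\le s\le d}\Gamma(q;a,-st)\,\widehat w_\xi(s/d).$$

Let $d\le D$. By \eqref{l1} we have $\sum_s|\widehat r_\xi(s/d)|\lsa1$. By Parseval's identity and \eqref{ap}, we have $\sum_s|(\widehat r_\xi-\widehat w_\xi)(s/d)|^2\lsa\|r-w\|_1$. Hence
\begin{equation}\label{low}
h^{(d)}(a/q)\lsa q^{-1/2}\big(1+D\|r-w\|_1\big)^{1/2}.
\end{equation}

For $d>D$ we average over $a$. If $s\equiv s_0\pmod2$ with $s_0\in\{0,1\}$, and $a\bar a\equiv1\pmod q$, then completing the square gives
$$\Gamma(q;a,-st)=e_d\big(-\bar at(s^2-s_0^2)/4\big)\,\Gamma(q;a,-s_0t).$$
Separate the two parities, bound the last Gauss sum, and extend the sum over $\bar a$ to all classes modulo $q$. Orthogonality then leaves only the pairs $s,s'$ with $s^2\equiv s'^2\pmod{d/(d,t)}$. As $(s,d)=1$, each $s$ has $\lsa(d,t)$ partners $s'$. Therefore
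$$\sideset{}{^*}\sum_{a\bmod q}|h^{(d)}(a/q)|^2\lsa(d,t)\sideset{}{^*}\sum_{s\bmod d}|\widehat w_\xi(s/d)|^2.$$
Since $\sum_{t\le Q/d}(d,t)\lsa Q/d$, the large sieve on dyadic ranges of $d$ and \eqref{l2} yield
\begin{equation}\label{high}
\sum_{q\le Q}\ \sideset{}{^*}\sum_{a\bmod q}\Big|\sum_{\substack{d\mid q\\ d>D}}h^{(d)}(a/q)\Big|^2\lsa P^{1/4}\Big(\frac QD+\frac{Q^2}X\Big).
\end{equation}

Insert \eqref{low} and \eqref{high} into \eqref{contr}, using the two bounds in \eqref{mm} respectively. We obtain
$$\Phi(w)^2\lsa1+D\|r-w\|_1+\Omega P^{1/4}\Big(\frac1D+\frac{Q_1}X\Big)+\frac{RV(w)}{Q_1}.$$
The value of $Q_1$ that balances the last two terms is $\lsa X$, by \eqref{V} and $R\le X$. Taking the smaller of this value and $X$ proves the lemma.
\end{proof}

\begin{lem}\label{dich}
Suppose that $|h_0|^2\ge1/L$ on $\cS$, and that $L^2\le R\le X$. Then at least one of the following holds:
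\begin{align}
\Omega&\lsa LRP^{-11/4},\label{altA}\\
\Phi(r)&\lsa1+\big(L^6R^{-1}P^{-11/4}\big)^{1/5}.\label{altB}
\end{align}
\end{lem}
\begin{proof}
Sum the inequality $|h_0(\alpha_l)|^2\ge1/L$ over the quadruples that define $\Omega$. Each triple $i,j,k$ occurs $O(1)$ times, so \eqref{loc} gives
$$\frac{\Omega R^2}L\lsa\sup_\xi\sum_{i,j,k}|h_0(\alpha_i+\alpha_j-\alpha_k+\xi)|^2\le\sum_{x,x'}r_0(x)r_0(x')|\psi(x^2-x'^2)|^3.$$
The terms $x=x'$ contribute at most $R^3P^{-11/4}$. Since $Xr_0\le P^{1/4}$, the divisor bound and \eqref{ls} give
$$\sum_{x\ne x'}r_0(x)r_0(x')|\psi(x^2-x'^2)|^4\lsa P^{1/2}\Omega R^2.$$
Also $V(r_0)\le P^{1/4}\Phi(r)$ by \eqref{V}. By Cauchy's inequality, the terms $x\ne x'$ thus contribute $\lsa(P^{3/4}\Omega R^3\Phi(r))^{1/2}$. It follows that either \eqref{altA} holds or
$$\Omega\lsa L^2P^{3/4}R^{-1}\Phi(r).$$
In the latter case apply Lemma \ref{flat} with $w=r$ and $D=P$, and use the second bound in \eqref{V}. This gives
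$$\Phi(r)^2\lsa1+\Omega P^{-3/4}+\big(\Omega^3R^2P^{-5}\big)^{1/4}\lsa1+\Phi(r)+\big(L^6R^{-1}P^{-11/4}\Phi(r)^3\big)^{1/4},$$
whence \eqref{altB}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{large} when $\min(L,M)>P^{3/4}$]
Put $T=\min(L,M)$. By \eqref{l4} we have $R\lsa T^2P^{1/2}$, which suffices if $M\ge P$ or $L^2\ge MP$. The case $R<L^2$ is trivial. We may therefore assume that
$$M<P,\qquad L^2<MP,\qquad L^2\le R\lsa M^2P^{1/2}.$$
In particular $R\le X$, and Lemma \ref{dich} applies.

Suppose that \eqref{altB} holds. By \eqref{RPhi} and monotonicity, $R\le T^2P^{1/4}\Phi(r)$. Hence
$$R\lsa T^2P^{1/4}+T^{5/3}LP^{-1/4}\ll T^2LP^{-1/2}\le ML^2P^{-1/2},$$
where we used $T>P^{3/4}$.

Suppose instead that \eqref{altA} holds, so that $\Omega\lsa M^{5/2}P^{-7/4}$. Apply Lemma \ref{flat} with $D=M^{1/2}$ and $w=r_s$, where $P^s=(P/M)^{3/2}$. By \eqref{trunc} and \eqref{V},
$$\|r-w\|_1\le(M/P)^{3/2},\qquad V(w)\le P^{7/4}M^{-3/2}\Phi(w).$$
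We obtain
$$\Phi(w)^2\lsa1+M^2P^{-3/2}+\big(M^3P^{-9/4}\Phi(w)\big)^{1/2}.$$
Thus $\Phi(r_0)\le\Phi(w)\lsa MP^{-3/4}$, and \eqref{RPhi} gives $R\lsa ML^2P^{-1/2}$.
\end{proof}

For pruning we also need two bounds that involve $h_0$ alone.

\begin{lem}\label{alone}
Let $\cS$ be a spaced set on which $|h_0|^2\ge1/L$. If $L\le P^{0.2495}$, then $R\lsa L^2$. If $L\le P^{1/2}$, then $R\lsa L^2P^\delta$.
\end{lem}
\begin{proof}
In both cases $R\lsa P^{3/2}$ by \eqref{l4}. Choose unimodular $c_i$ with $c_ih_0(\alpha_i)=|h_0(\alpha_i)|$. Since $r_0\le r$, Cauchy's inequality gives
$$\frac{R^2}L\le\sum_xr(x)\Big|\sum_ic_ie(\alpha_ix^2)\Big|^2\le\sum_{i,j}|h(\alpha_i-\alpha_j)|.$$
By \eqref{sup} and \eqref{edges}, the right side is
$$\lsa R^2P^{-1/4}+\max_QQ^{-1/2}\min(R^2,RQ)\le R^2P^{-1/4}+R^{3/2}.$$
This proves the first claim.

For the second we may assume that $R\ge L^2$. The bound \eqref{altA} would give $\Omega\lsa P^{-3/4}$, which is impossible. So \eqref{altB} holds and gives $\Phi(r)\lsa1$. Now apply \eqref{RPhi}.
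\end{proof}

\section{Singular integral and proof of the theorems}\label{sfin}

Let $\zeta=y^3+z_1^3+z_2^3$ be formed with the $2\nu+1$ underlying variables uniform on the real interval $(1/2,1]$, and put $I(t)=\E\,e(t\zeta^2)$. Integration by parts in $y$ gives $I(t)\ll(1+|t|)^{-1}$. For $s\in\{3,4\}$, the singular integral
$$J_s(u)=\int_{-\infty}^\infty I(t)^se(-ut)\,dt$$
is therefore the continuous density of a sum of $s$ independent copies of $\zeta^2$. The density of $\zeta$ is bounded, and positive on $(1/4,3)$. Hence $J_s(u)\asymp1$ for $1/2\le u\le1$.

Sorting the variables into residue classes and comparing sums with integrals, we have on $\grN$
$$h(a/q+\beta)=S(q,a)I(N\beta)+O(Q_0^2P^{-1/\nu}).$$
As $\grN$ has measure $O(Q_0^3/N)$, it follows that
\begin{equation}\label{core}
N\int_\grN h(\alpha)^se(-n\alpha)\,d\alpha=\big(J_s(n/N)+O(Q_0^{-2})\big)\sum_{q\le Q_0}A_s(q,n)+o(1).
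\end{equation}
By \eqref{trunc}, this remains true with $hh_0^3$ in place of $h^4$.

\begin{proof}[Proof of Theorem \ref{main}]
Let $\mathcal Z$ be the set of $n\in(N/2,N]$ with $64\nmid n$ for which \eqref{lag} is insoluble in $\mathscr C$. Put $Z=|\mathcal Z|$. We may assume that $Z\ge P$. Following Wooley \cite{Woo1}, we introduce
$$K(\alpha)=Z^{-1}\sum_{n\in\mathcal Z}e(-n\alpha).$$
Since $r$ is supported on $\mathscr C$, we have $\int_0^1hh_0^3K\,d\alpha=0$. By \eqref{core} and Lemma \ref{series}(ii), we conclude that
\begin{equation}\label{lower}
N\int_\grn|hh_0^3K|\,d\alpha\gg1.
\end{equation}
Let $\grn_1$ be the part of $\grn$ on which $H(\alpha)\le P$. Let $\grn_2$ be the part on which $H(\alpha)>P$ and $|h_0|^2>P^{-\delta}$, and let $\grn_3$ be the rest.

On $\grn$ we have $h_0\lsa Q_0^{-1/2}$, by \eqref{trunc} and \eqref{sup}. Decompose dyadically according to the size of $|h_0|$. Use Lemma \ref{alone} where $|h_0|^2\ge P^{-1/2}$, and \eqref{l4} elsewhere. This gives
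$$N\int_\grn|h_0|^6d\alpha\lsa Q_0^{-1}+P^{\delta-0.2495}+P^{2\delta-1/2}\ll Q_0^{-1}.$$
By \eqref{major} and Lemma \ref{prune},
$$N\int_{\grn_1}|hK|^2d\alpha\lsa\max_{1\le Q\le P}Q^{-1}(Q^2/Z+Q)\ll1.$$
So $\grn_1$ contributes $\lsa Q_0^{-1/2}$ to \eqref{lower}, by Cauchy's inequality. By \eqref{sup} and the first part of Lemma \ref{alone}, the set $\grn_2$ contributes $\lsa P^{\delta/2-1/4}$. Hence \eqref{lower} holds with $\grn_3$ in place of $\grn$.

We next claim that
\begin{equation}\label{six}
N\int_{\grn_3}|h|^2|h_0|^4d\alpha\lsa P^{-1/2}.
\end{equation}
On $\grn_3\setminus\grm$ we have $|h|^2\lsa1/P$ by \eqref{major}, and \eqref{l4} applies. The points at which $|h|$ or $|h_0|$ is less than $1/N$ are negligible. The remainder splits into $O((\log N)^2)$ sets on which $1/M\le|h|^2\le2/M$ and $1/L\le|h_0|^2\le2/L$, with $L\ge P^\delta$. By Proposition \ref{large}, each has measure $\lsa ML^2P^{-1/2}/N$. This proves \eqref{six}.

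Finally, consider the equation $x^2-x'^2=n-n'$ with $n,n'\in\mathcal Z$. If $n=n'$ then $x=x'$, and otherwise there are $\lsa1$ solutions $x,x'$. Since $Xr_0\le P^\delta$, we obtain
$$N\int_0^1|h_0K|^2d\alpha\lsa P^{3+\delta}Z^{-1}+P^{2\delta}.$$
Combining this with \eqref{six} by Cauchy's inequality, we arrive at
$$1\lsa P^{5/2+\delta}Z^{-1}+P^{2\delta-1/2}.$$
As $\delta<1/4$, the last term may be discarded. Thus $Z\lsa P^{5/2+\delta}$, and so $Z\ll P^{11/4}=N^{11/24}$.

Summing over dyadic intervals, we find $O(N^{11/24})$ exceptions $n\le N$ with $64\nmid n$. Since $8\mathscr C\subset\mathscr C$, the integer $64^jn$ is represented whenever $n$ is. Therefore
$$E(N)\ll\sum_{j\ge0}(N/64^j)^{11/24}\ll N^{11/24}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{three}]
The set on which $H(\alpha)\le Q$ has measure $O(Q^2/N)$. Hence \eqref{sup} and \eqref{l4} give
$$N\int_\grn|h|^6d\alpha\lsa Q_0^{-1}+P^{2\delta-1/2}.$$
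Fix a large integer $Y$. By Lemma \ref{series}(i) and the large sieve,
$$\sum_{n\le N}\Big|\sum_{\substack{q\le Q_0\\ q\nmid Y!}}A_3(q,n)\Big|^2\ll N\sum_{q>Y}q^{\varepsilon-2}\ll NY^{-1/2}.$$
Bessel's inequality and \eqref{core} now show that, for $N$ large in terms of $Y$,
$$\sum_{N/2<n\le N}\Big|N\int_0^1h(\alpha)^3e(-n\alpha)\,d\alpha-J_3(n/N)\sum_{q\mid Y!}A_3(q,n)\Big|^2\ll NY^{-1/2}.$$
The integral vanishes when $n$ is not represented. By Lemma \ref{series}(iii), the number of such $n\in\mathcal N\cap(N/2,N]$ is therefore at most
$$4^{-j}N+O_j\big(NY^{-1/2}(\log Y)^{2C}\big)$$
for every $j$. Taking first $j$ and then $Y$ large, we see that this number is $o(N)$. The theorem follows on summing over dyadic intervals.
\end{proof}

\end{document}
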